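\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\key}{\kappa}
\newcommand{\Sky}{\operatorname{Sky}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\calB}{\mathcal B}
\newcommand{\CC}{\mathbb C}

\title[Separation of variables and Schubert key products]
{Separation of variables and key factorizations of Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Han, Ma, and Sun that ten
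patterns of length six decide whether a Schubert polynomial factors
into key polynomials, including their description of the finest
factorization. The factorization is a separation of variables:
Rothe columns in different components of the interaction graph have
minors in disjoint sets of matrix entries. A count of degrees and one
Laplace expansion show that it is the finest. The ten patterns are
the obstructions to moving an occurrence of $2143$ across one edge of
the graph. The only result we quote is the classical determinantal
model for Schubert and key polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The Schubert polynomials $\Sch_w$, indexed by permutations, and the
key polynomials $\key_\alpha$, indexed by weak compositions, are two
bases of the polynomial ring in $x_1,x_2,\ldots$. The first expands
nonnegatively in the second, with a single term exactly when $w$
avoids $2143$; see~\cite{RS}. Han, Ma, and Sun~\cite{HMS} recently
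determined when $\Sch_w$ is a \emph{key product}, that is, a possibly
empty product of nonconstant key polynomials. Our purpose is to give
a simpler proof of their theorem.

A \emph{diagram} is a list $D=(D_1,\ldots,D_m)$ of finite sets of
positive integers, called its columns; the elements of a column are
the rows in which it has a box. Both families of polynomials are
special cases of the dual flagged Weyl character, or \emph{diagram
character}, $\chi_D$. For $w=w_1\cdots w_n\in S_n$, the relevant
diagram is the Rothe diagram $D(w)$, with columns
\[
 D_j(w)=\{i:i<w^{-1}(j),\ w_i>j\}.
\]
Two columns \emph{interact} if there are rows $i<r$ such that neither
column contains $i$ and both contain $r$. The pair $(i,r)$ is then a
\emph{witness}. Following~\cite{HMS}, let $\Gamma_D$ be the graph of
this relation on the nonempty columns, where equal columns with
different indices count as different vertices.

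Fan and Guo~\cite{FG} showed, for Rothe and skyline diagrams, that
$\chi_D$ is the product of the characters of its columns if and only
if $\Gamma_D$ has no edge. The same statement for all diagrams was
conjectured by M\'esz\'aros, St.~Dizier, and Tanjaya~\cite{MST} and
proved by Peng, Lin, and Sun~\cite{LPS}. Han, Ma, and Sun passed from
single columns to blocks of columns and deduced the following
classification. Put $\calB=\calB_1\cup\calB_2$, where
\begin{align*}
 \calB_1&=\{135264,\,136254,\,153264,\,163254,\,315264,\,316254\},\\
 \calB_2&=\{142635,\,142653,\,143625,\,143652\}.
\end{align*}

\begin{theorem}[{Han, Ma, and Sun~\cite[Theorem~1.1]{HMS}}]
\label{thm:main}
A permutation $w$ avoids all members of $\calB$ if and only if
$\Sch_w$ is a key product, and $\calB$ is the minimal pattern basis
of this class. For $w$ in the class, let $K_1,\ldots,K_s$ be the
connected components of $\Gamma_{D(w)}$, and let $\alpha^{(t)}_i$ be
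the number of columns of $K_t$ that contain $i$. Then
\begin{equation}\label{eq:main}
 \Sch_w=\key_{\alpha^{(1)}}\cdots\key_{\alpha^{(s)}}.
\end{equation}
Every key factorization of $\Sch_w$ arises by grouping these factors,
so \eqref{eq:main} is the unique finest one, up to order.
\end{theorem}

We keep the plan of~\cite{HMS}, which goes from factorizations to
partitions of the columns, then to components, and finally to
patterns. Each of the three steps turns out to have a direct proof of
a few lines.

For the first step, Han, Ma, and Sun quote the theorem of Hafner,
M\'esz\'aros, Setiabrata, and St.~Dizier~\cite{HMSS} that the rank
functions of Schubert matroids are linearly independent. We instead
count the columns of $D$ by a difference of two degrees of $\chi_D$.
For the second step, they construct interpolating matrices in one
direction and quote~\cite{LPS} in the other. For Rothe diagrams no
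construction is needed, because different components use disjoint
sets of variables; the other direction is the vanishing of a
determinant with a repeated column. For the third step, they use two
lemmas on shortest paths and northwest diagrams to bring a pair of
incomparable columns within distance two, and then treat each
distance. We avoid this reduction by showing that, if $w$ avoids
$\calB$, the smallest entry of an occurrence of $2143$ can be moved
across any edge of the graph.

Sections~\ref{sec:prelim}, \ref{sec:block}, and~\ref{sec:keys} carry
out these steps in order. Nothing is assumed beyond the classical
Theorem~\ref{thm:model}, on which~\cite{HMS} also rests.

\section{Minors, characters, and columns}\label{sec:prelim}

We work over $\CC$ and write $[a,b]=\{a,\ldots,b\}$ and $[a]=[1,a]$.
All columns lie in $[N]$ for some large $N$. Put
$x^A=\prod_{i\in A}x_i$ and $x^D=\prod_jx^{D_j}$. For sets
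$C=\{c_1<\cdots<c_b\}$ and $A=\{a_1<\cdots<a_b\}$, write $C\preceq A$
if $c_h\le a_h$ for all $h$. Replacing an element of a set by a
smaller positive integer outside the set lowers it in this order.

\subsection{The determinantal model}
Let $Y=(y_{ir})$ be a generic upper triangular $N\times N$ matrix.
Write $Y^C_A$ for the submatrix with rows $C$ and columns $A$, and
$\Delta^C_A=\det Y^C_A$ when $|C|=|A|$. By triangularity,
$\Delta^C_A\ne0$ exactly when $C\preceq A$. Define
\[
 M_D=\operatorname{span}
 \Bigl\{\prod_j\Delta^{C_j}_{D_j}:C_j\preceq D_j
 \text{ for all }j\Bigr\},
\]
and write $M_A$ when $D$ is the single column $A$. The polynomial
$\chi_D$ is the generating function for the dimensions of the weight
spaces of $M_D$, where $y_{ir}$ has weight $x_i$. The spanning
products are nonzero and homogeneous, so the monomials of $\chi_D$
are exactly the $\prod_jx^{C_j}$ with $C_j\preceq D_j$. Reordering
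the columns or deleting empty ones leaves $\chi_D$ unchanged.

The \emph{skyline diagram} $\Sky(\alpha)$ has columns
$\{i:\alpha_i\ge j\}$ for $1\le j\le\max\alpha$.

\begin{theorem}[{Kra\'skiewicz and Pragacz~\cite{KP},
Demazure~\cite{Dem}; see~\cite[Section~3]{FMS}}]\label{thm:model}
For every permutation $w$ and every weak composition $\alpha$, we
have $\Sch_w=\chi_{D(w)}$ and $\key_\alpha=\chi_{\Sky(\alpha)}$.
\end{theorem}

From now on we set $y_{rr}=1$ for all $r$, as
in~\cite[Section~3]{HMS}. This substitution is injective on $M_D$,
because every element of $M_D$ is homogeneous in
$y_{1r},\ldots,y_{rr}$ of degree equal to the number of boxes in row
$r$ of $D$. If we give $y_{ir}$ the new weight $x_i/x_r$ and write
$\ch$ for the resulting generating function, then
\begin{equation}\label{eq:ch}
 \chi_D=x^D\ch M_D.
\end{equation}
The minor $\Delta^C_A$ now has weight $x^C/x^A$, and $\Delta^A_A=1$.
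In particular, $M_D$ contains $1$ and contains $M_A$ for every column
$A$ of $D$. Moreover, if $C$ and $A$ agree outside an interval $I$,
then
\begin{equation}\label{eq:local}
 \Delta^C_A=\Delta^{C\cap I}_{A\cap I},
\end{equation}
since $Y^C_A$ is block upper triangular and its diagonal blocks
before and after $I$ are unitriangular.

\subsection{Counting columns by degrees}
The next statement is deduced in~\cite{HMS} from~\cite{HMSS}. Here is
a direct proof.

\begin{proposition}\label{prop:columns}
Suppose $\chi_D=\chi_{E^{(1)}}\cdots\chi_{E^{(k)}}$, and let $E$ be
the concatenation of the diagrams $E^{(t)}$. Then $D$ and $E$ have
the same nonempty columns, with the same multiplicities.
\end{proposition}
\begin{proof}
For $S\subseteq[N]$, let $\deg_S$ denote the total degree in the
variables $x_i$, $i\in S$. From the description of the monomials of
$\chi_D$,
\[
 \deg_S\chi_D=\sum_j\rho_{D_j}(S),\qquad\text{where}\quad
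 \rho_A(S)=\max_{C\preceq A}|C\cap S|.
\]
Let $S$ be nonempty and put $S^-=S\setminus\{\max S\}$. Say that $S$
\emph{fits} in $A$ if $S\subseteq C$ for some $C\preceq A$. In that
case $\rho_A(S)=|S|=\rho_A(S^-)+1$. Otherwise, a set $C$ attaining
$\rho_A(S)$ misses some $i\in S$. Exchanging $\max S$ for $i$ if
necessary, we may assume that $C$ misses $\max S$, and so
$\rho_A(S)=\rho_A(S^-)$. Hence
\[
 \deg_S\chi_D-\deg_{S^-}\chi_D=\#\{j:S\text{ fits in }D_j\}.
\]
Degrees add in a product, so $S$ fits in equally many columns of $D$
and of $E$. Now $S$ fits in itself, and every other set in which it
fits has a larger sum of elements. By downward induction on this sum,
$S$ occurs equally often as a column of $D$ and of $E$.
\end{proof}

\section{Factorization by separation of variables}\label{sec:block}

For a set $J$ of column indices, $D[J]$ denotes the diagram formed by
those columns of $D$.

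\subsection{Blocks of Rothe columns}
We need only the following case of~\cite[Theorem~3.1]{HMS}.

\begin{theorem}\label{thm:block}
Let $D$ consist of some or all of the columns of a Rothe diagram, and
let $\pi$ be a partition of its nonempty columns into blocks. Then
$\chi_D=\prod_{J\in\pi}\chi_{D[J]}$ if and only if columns in
different blocks never interact.
\end{theorem}

There is one lemma for each direction.

\begin{lemma}\label{lem:separate}
Let $j<k$. If the columns $D_j(w)$ and $D_k(w)$ do not interact, then
their minors have no variable in common.
\end{lemma}
\begin{proof}
Write a column as $A=[a]\sqcup A^\circ$ with $a\ge0$ and
$a+1\notin A$. Every $C\preceq A$ contains $[a]$, so
$\Delta^C_A=\Delta^{C\setminus[a]}_{A^\circ}$ by~\eqref{eq:local}.
Thus the minors of $A$ involve only variables $y_{ir}$ with
$r\in A^\circ$.

Suppose that $r\in D_j(w)^\circ\cap D_k(w)^\circ$, and choose $i<r$
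with $i\notin D_j(w)$. Since $i<r<w^{-1}(j)$, we have $w_i<j<k$. So
$i\notin D_k(w)$, and $(i,r)$ is a witness, a contradiction.
\end{proof}

The second lemma is equivalent to one direction of the two-column
case of~\cite[Theorem~1.1]{LPS}. The idea of detecting an interaction
by a relation among products of minors comes from~\cite{FG,LPS}.

\begin{lemma}\label{lem:laplace}
If two columns $A$ and $B$ interact, then the multiplication map
$M_A\otimes M_B\to M_{(A,B)}$ is not injective.
\end{lemma}
\begin{proof}
Take a witness $(i,r)$ with $r-i$ minimal, and put $I=[i,r]$,
$A'=A\cap I$, and $B'=B\cap I$. By minimality, each row strictly
between $i$ and $r$ lies in exactly one of $A$ and $B$. Therefore
$|A'|+|B'|=|I|$, and the matrix $(Y^I_{A'}\mid Y^I_{B'})$ is square.
It contains the column indexed by $r$ twice. Its Laplace expansion
along the first $|A'|$ columns thus says that multiplication kills
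\[
 \sum_{C\subseteq I,\ |C|=|A'|}
 \pm\,\Delta^C_{A'}\otimes\Delta^{I\setminus C}_{B'}.
\]
This tensor lies in $M_A\otimes M_B$ by~\eqref{eq:local}. Its terms
cannot cancel, since their first factors have different weights. The
term with $C=A'$ is nonzero, because
$I\setminus A'=(B'\setminus\{r\})\cup\{i\}\preceq B'$.
\end{proof}

\begin{example}
The nonempty Rothe columns of $35142$ are $\{1,2\}$, $\{1,2,4\}$, and
$\{2\}$. All contain row $2$, but no two interact. Their sets of
nonzero minors are $\{1\}$, $\{1,y_{34}\}$, and $\{1,y_{12}\}$, and
accordingly
\[
 \Sch_{35142}=x_1x_2\cdot x_1x_2(x_3+x_4)\cdot(x_1+x_2).
\]
The columns $\{2,3\}$ and $\{3\}$ of $D(13524)$ do interact, and the
relation of Lemma~\ref{lem:laplace} is
$(y_{12}y_{23}-y_{13})\cdot1-y_{12}\cdot y_{23}+1\cdot y_{13}=0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
The multiplication map $\mu\colon\bigotimes_{J\in\pi}M_{D[J]}\to M_D$
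is surjective and preserves weights. By~\eqref{eq:ch}, the product
formula holds if and only if $\mu$ is injective. If columns in
different blocks never interact, then the spaces $M_{D[J]}$ involve
disjoint sets of variables by Lemma~\ref{lem:separate}, so $\mu$ is
injective. If columns $A$ and $B$ in different blocks interact, then
the tensor from Lemma~\ref{lem:laplace}, with $1$ in every remaining
factor, is a nonzero element of $\ker\mu$.
\end{proof}

\subsection{The component factorization}

\begin{corollary}\label{cor:finest}
If $D=D(w)$ and $K_1,\ldots,K_s$ are the components of $\Gamma_D$,
then $\Sch_w=\chi_{D[K_1]}\cdots\chi_{D[K_s]}$. In any factorization
of $\Sch_w$ into nonconstant diagram characters, the nonempty columns
of each factor form a union of components, and the factorization
arises by grouping the $\chi_{D[K_t]}$ accordingly.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:block} gives the formula. By
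Proposition~\ref{prop:columns}, the diagrams in any factorization are
the $D[J]$, $J\in\pi$, for some partition $\pi$, up to column order
and empty columns. By Theorem~\ref{thm:block}, each $J$ is a union of
components. The same theorem applied to $D[J]$ gives
$\chi_{D[J]}=\prod_{K_t\subseteq J}\chi_{D[K_t]}$.
\end{proof}

\begin{remark}
Although Theorem~\ref{thm:main} does not require it, a small change
proves Theorem~\ref{thm:block} and Corollary~\ref{cor:finest} for
arbitrary diagrams, as in~\cite{HMS}. Only Lemma~\ref{lem:separate}
used the Rothe hypothesis, and in general the variables still
separate in lowest degree. For a block $J$, let $V_J$ be the set of
variables $y_{ir}$, $i<r$, such that some column of $J$ contains $r$
but not $i$. If different blocks do not interact, the sets $V_J$ are
disjoint. Let $0\ne f\in M_{D[J]}$, and let $f_0$ be its homogeneous
part of least total degree. If $y_{ir}\notin V_J$, then adding $z$
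times column $i$ of $Y$ to column $r$ fixes the minors of every
column of $J$, and hence fixes $f$. This operation is the
substitution $y_{ir}\mapsto y_{ir}+z$,
$y_{hr}\mapsto y_{hr}+zy_{hi}$ for $h<i$. Comparing parts of least
degree, with $\deg z=1$, shows that $f_0$ is fixed by
$y_{ir}\mapsto y_{ir}+z$. So $f_0$ involves only variables in $V_J$.
Choose a basis of each $M_{D[J]}$ whose parts of least degree are
linearly independent. The products of one basis element from each
block then have independent parts of least degree, so $\mu$ is
injective.
\end{remark}

\section{Key products and patterns}\label{sec:keys}

Fix $w\in S_n$ and write $D=D(w)$. A set of columns is a \emph{chain}
if any two of them are comparable under inclusion.

\subsection{Chains of columns}

\begin{proposition}\label{prop:chain}
The polynomial $\Sch_w$ is a key product if and only if every
component of $\Gamma_D$ is a chain. In that case \eqref{eq:main}
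holds, and every key factorization arises by grouping its factors.
\end{proposition}
\begin{proof}
Up to column order and empty columns, the skyline diagrams are
exactly the chains, and $\alpha$ is the vector of row counts of
$\Sky(\alpha)$. If $\Sch_w$ is a key product, then
Corollary~\ref{cor:finest} places each component inside a skyline
diagram, so each component is a chain. Conversely, if every $K_t$ is
a chain, then $\chi_{D[K_t]}=\key_{\alpha^{(t)}}$, and
Corollary~\ref{cor:finest} gives the remaining assertions.
\end{proof}

\subsection{Moving a pattern across an edge}
The row of an entry $v$ of $w$ lies in $D_j$ exactly when $v$
precedes $j$ and $v>j$. We use this to read both interaction and
incomparability from $w$, as is done in~\cite{HMS}.

For $j\ne\ell$, write $j\sim\ell$ if $D_j$ and $D_\ell$ interact. If
$u$ precedes $v$ and $v$ precedes $j$, then the row of $u$ is absent
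from $D_j$ exactly when $u<j$. Hence
\begin{equation}\label{eq:edge}
 j\sim\ell\iff
 \text{some subsequence $u\,v$ precedes $j$ and $\ell$, with }
 u<j,\ell<v.
\end{equation}
Here and below, $u<j,\ell<v$ means that both $j$ and $\ell$ lie
strictly between $u$ and $v$.

Write $j\to k$ if $j<k$ and the columns $D_j$, $D_k$ are
incomparable. For $j<k$, the row of $q$ lies in $D_k\setminus D_j$
exactly when $q>k$ and $j\,q\,k$ is a subsequence. When $j$ precedes
$k$, the row of $p$ lies in $D_j\setminus D_k$ exactly when $p$
precedes $j$ and $j<p<k$. Hence
\begin{equation}\label{eq:arrow}
 j\to k\iff
 \text{some subsequence $p\,j\,q\,k$ has }j<p<k<q.
\end{equation}

Finally, an occurrence of a pattern in $\calB_1$ or $\calB_2$ is,
respectively, the same as
\begin{enumerate}
\item[(I)] subsequences $p\,j\,q\,k$ and $u\,v\,j$ with
$u<j<p<k<\min(q,v)$;
\item[(II)] a subsequence $u\,v\,j\,q$ followed by $k$ and $\ell$ in
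either order, with $u<j,\ell<v<k<q$.
\end{enumerate}
Indeed, (I) leaves three positions for $p$ and two orders for the
values $q,v$, which gives the six members of $\calB_1$. Likewise,
(II) leaves two orders for the positions of $k,\ell$ and two for the
values $j,\ell$, which gives the four members of $\calB_2$.

\begin{lemma}\label{lem:move}
Suppose that $w$ avoids $\calB$. If $j\to k$ and $j\sim\ell$, then
$\ell\to k$.
\end{lemma}
\begin{proof}
Take $p,q$ from~\eqref{eq:arrow} and $u,v$ from~\eqref{eq:edge}. Since
$v$ precedes $j$ and $k$ follows $j$, we have $v\ne k$. If $v>k$,
these entries form~(I). So $u<j,\ell<v<k<q$. If $\ell$ follows $q$,
they form~(II). So $v\,\ell\,q\,k$ is a subsequence with
$\ell<v<k<q$, and $\ell\to k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:chain}, $\Sch_w$ fails to be a key product
exactly when $j\to k$ for some $j$ and $k$ in the same component.

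If $w$ contains (I), then $j\to k$, and $j\sim k$ by means of $u\,v$.
If $w$ contains (II), then $j\to k$ by means of $v\,j\,q\,k$, and
$j\sim\ell\sim k$ by means of $u\,v$ and $u\,q$. In both cases
$\Sch_w$ is not a key product.

Now let $w$ avoid $\calB$. If $j\to k$ with $j$ and $k$ in the same
component, then Lemma~\ref{lem:move}, applied along a path from $j$
to $k$, gives $k\to k$, which is absurd. So $\Sch_w$ is a key
product. Proposition~\ref{prop:chain} gives~\eqref{eq:main} and shows
that it refines every key factorization.

The members of $\calB$ are distinct and have the same length, so none
contains another. They are therefore the minimal permutations outside
the class.
\end{proof}

\end{document}
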